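\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Nn}{\mathbb N_0}
\newcommand{\g}{\mathbf g}
\newcommand{\n}{\mathbf n}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Oa}{\mathcal O_{adm}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\TD}{\hat T}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hfill$\square$\medskip}
\newcommand{\Remark}{\noindent{\bf Remark: }}

\begin{document}
\title{The Tannaka monoid of a Kac-Moody algebra over a commutative ring, and its elementary divisors}
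\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Mokler determined the Tannaka monoid of the admissible modules in the category $\mathcal O$ of a symmetrizable Kac-Moody algebra over a field of characteristic zero. We study this monoid $M(R)$ for every generalized Cartan matrix and every commutative ring $R$.

Its unit group $G(R)$ is the group of points of an explicit ind-scheme over $\Z$. It is also the Tannaka monoid of all admissible modules. Over a principal ideal domain we prove $M(R)=G(R)\TD(R)G(R)$, and we classify the double cosets by elementary divisors. This is optimal: a Noetherian ring admits this decomposition in all types if and only if it is a finite product of principal ideal domains.
\end{abstract}

\section*{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra over a field $\F$ of characteristic zero, and let $G$ be its minimal Kac-Moody group. V. Kac and D. Peterson \cite{KP} introduced the algebra of strongly regular functions on $G$. Outside finite type, not all of its points come from $G$. P. Slodowy conjectured that a natural part of these points has the form $G\TD G$, where $\TD$ is a torus embedding governed by the Tits cone, and Peterson announced a proof.

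C. Mokler \cite{M1} proved the conjecture and explained it by a Tannaka-Krein reconstruction. Let $M$ be the monoid of those tensor endomorphisms of the forgetful functor on the category $\Oa$ which respect restricted duals. His main theorem is
\begin{equation}\label{mokler}
 M\;=\;G\,\TD\,G\;=\;\bigsqcup_{J\ \rm special}G\,e_J\,G ,
\end{equation}
where the $e_J$ are idempotents attached to faces of the Tits cone. The unit group of $M$ is $G$, and its Lie algebra is $\g$. He conjectured that the category of all admissible modules gives back $G$ itself, see also \cite{M3}. The subsequent papers \cite{M2}, \cite{M3}, \cite{LLM} treat other duals and related monoids, again over fields of characteristic zero.

For the monoid of $n\times n$ matrices, the analogue of (\ref{mokler}) is the classification by rank. Over $\Z$ or $\F[t]$ it is replaced by the Smith normal form. One may ask for the same refinement of (\ref{mokler}). There are two difficulties. Over a ring, complete reducibility is lost, and with it the Peter-Weyl theorem on which \cite{M1} rests. Furthermore, the Cartan decomposition fails for Kac-Moody groups over discretely valued fields. It holds only on a subsemigroup, see H. Garland \cite{Ga}, A. Braverman and D. Kazhdan \cite{BK}, and S. Gaussent and G. Rousseau \cite{GR}.

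We take Mokler's definition over an arbitrary commutative ring $R$, for an arbitrary generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$. For the resulting monoid $M(R)$ we prove the following.
\begin{itemize}
\item For every $R$, the unit group of $M(R)$ is the Tannaka monoid $G(R)$ of all admissible modules. It is parametrized by pairs of opposite flags. The functor $G$ is a union of flat affine schemes of finite type over $\Z$ with normal fibres, and on fields it is the Kac-Moody group. Its Lie algebra is $\g_\Z\otimes R$ (Section 3). In particular Mokler's conjecture holds, in a form valid over all rings.
\item Let $R$ be a principal ideal domain. Then
\[
 M(R)\;=\;G(R)\,\TD(R)\,G(R)\;=\;\bigsqcup_{d}\;G(R)\,t_d\,G(R).
\]
Here $d=(d_i)_{i\in I}$ runs through the families of elements of $R$, each taken up to a unit, such that $\{i\mid d_i=0\}$ is special and
\[
 d_i^{\,2}\quad\mbox{divides}\quad \prod_{j\ne i}d_j^{\,-a_{ji}}\qquad\mbox{whenever } d_i\neq0 .
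\]
The invariant $d_i$ is the greatest common divisor of the matrix entries in the $i$-th fundamental representation (Theorem \ref{main}). This is our main result. For a field it reduces to (\ref{mokler}).
\item A Noetherian ring satisfies $M(R)=G(R)\TD(R)G(R)$ for all $A$ if and only if it is a finite product of principal ideal domains (Theorem \ref{converse}).
\end{itemize}
One might expect the decomposition over every ring over which matrices have a Smith normal form. This is false: it fails for all valuation rings of rank at least two (Proposition \ref{ranktwo}). We do not determine exactly which non-Noetherian rings admit it.

In Section 1 we describe the cones of highest weight vectors, using O. Mathieu's results on Schubert varieties. In Section 2 we replace the Peter-Weyl theorem by a filtration over $\Z$. Section 3 treats the unit group. Section 4 contains the proof of the main theorem, and Section 5 its converse.

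\section{Preliminaries}

Rings are commutative with unit, and fields count as principal ideal domains. We write $V_R=V\otimes_\Z R$.

\subsection{Integral forms and Kac-Moody groups}

We refer to \cite{K}, \cite{Ti}, \cite{Mar} for the facts in this subsection.

\medskip\noindent{\bf Weights:} Let $A$ be a generalized Cartan matrix with finite index set $I$. Fix an optimal realization as in \cite{M1}. Thus we have dual lattices $H$ and $P$, independent elements $h_i\in H$ and $\al_i\in P$ with $\al_j(h_i)=a_{ij}$, and elements $\La_i\in P$ with $\La_i(h_j)=\delta_{ij}$. The dominant weights form the monoid
\[
 P^+=P_0\oplus\bigoplus_i\Nn\La_i,\qquad P_0=\{\La\in P\mid \La(h_i)=0\mbox{ for all }i\}.
\]
Put $\rho=\sum_i\La_i$, and write $\la\le\mu$ if $\mu-\la\in\sum_i\Nn\al_i$. If $W$ is the Weyl group and $X$ the Tits cone, then $X\cap P=WP^+$ is a monoid. For $J\subseteq I$ put $Q_J=\sum_{j\in J}\Nn\al_j$ and $J^\perp=\{i\mid a_{ij}=0\mbox{ for all }j\in J\}$.

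\medskip\noindent{\bf The integral form:} Let $\g$ be the Lie algebra over $\Q$ given by the Chevalley-Serre relations. Let $\U=\U^-\U^0\U^+$ be the Hopf algebra over $\Z$ generated by the divided powers $e_i^{(r)},f_i^{(r)}$ and the $\binom hr$, $h\in H$. Put $\g_\Z=\g\cap\U$ and $\n^\pm_\Z=\n^\pm\cap\U$. By the integral Poincar\'e-Birkhoff-Witt theorem \cite[\S2]{Ro}, the primitive elements of $\U^-_R$ form $\n_\Z^-\otimes R$. We denote by $*$ the anti-involution with $e_i^*=f_i$, $h^*=h$, and by $\omega$ its composite with the antipode.

\medskip\noindent{\bf Modules:} A $\U_R$-module is {\it admissible} if it has a compatible weight decomposition $V=\bigoplus_{\nu\in P}V_\nu$, and each vector is killed by $e_i^{(r)}$ and $f_i^{(r)}$ for large $r$. Morphisms preserve weights. We write $V^\omega$ for the twist of $V$ by $\omega$.

For $\La\in P^+$ let $V(\La)=\U v_\La$ be the Weyl module, taken inside the maximal integrable highest weight module over $\Q$. It carries a symmetric contravariant form $\langle\,,\rangle$ with $\langle v_\La,v_\La\rangle=1$. This form is a morphism $V(\La)\otimes V(\La)^\omega\to\Z$. The {\it Cartan map} $V(\La+\La')\to V(\La)\otimes V(\La')$ sends $v_{\La+\La'}$ to $v_\La\otimes v_{\La'}$. Verma modules are denoted by $\Ver(\La)$.

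\medskip\noindent{\bf Groups:} The torus $T(R)=\Hom(P,R^\times)$ and the real root elements $x_\beta(a)=\sum_r a^re_\beta^{(r)}$ act on admissible modules. Write $x_{\pm i}=x_{\pm\al_i}$. Let $N_\Z$ be the group generated by the elements $n_i=x_i(1)x_{-i}(-1)x_i(1)$.

For a field $k$ let $E(k)$ be the minimal Kac-Moody group of Tits. It is generated by $T(k)$ and the images of homomorphisms $\varphi_i:SL_2(k)\to E(k)$. It acts on $V(\La)_k$ and $V(\La)^\omega_k$. It has a twin BN-pair with Borel subgroups $B^\pm(k)=T(k)U^\pm(k)$, hence Bruhat and Birkhoff decompositions. The Bruhat decomposition shows:
\begin{equation}\label{extremal}
 \mbox{for each }g\in E(k)\mbox{ there is }n\in N_\Z\mbox{ with }\langle nv_\La,gv_\La\rangle\neq0 .
\end{equation}

\subsection{Schubert varieties and Weyl modules}

For $w\in W$ let $V_w(\La)=\U^+V(\La)_{w\La}$ be the Demazure module. Over an algebraically closed field $k$ we have the Schubert variety $S_w$, with line bundles $\mathcal L_\La$, of which $\mathcal L_\rho$ is ample. We also have the Bott-Samelson variety $Z_{\bf i}$ of any word ${\bf i}$ in $I$. We use the following results of Mathieu \cite{Ma1}, \cite{Ma2}, which hold for every $A$; see also \cite[\S\S1, 2]{Kat}.

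\begin{Theorem}\label{mathieu}
a) The inclusions $V_w(\La)\subseteq V(\La)$ and the Cartan maps are split injections of abelian groups.

b) $S_w$ is normal and projective, and $H^0(S_w,\mathcal L_\La)=V_w(\La)_k^*$. For a reduced word ${\bf i}$ of $w$, the map $Z_{\bf i}\to S_w$ is birational.

c) In positive characteristic, $Z_{\bf i}$ is Frobenius split compatibly with the varieties of all subwords.
\end{Theorem}
The splitting in c) is that of Mehta and Ramanathan. Its construction does not require the word to be reduced, compare \cite[Theorem 2.2.3]{BrK}. By a) we may regard the Cartan maps as inclusions over any ring.

The next two lemmas are well known for symmetrizable $A$, see \cite[23.3]{Lu}.

\begin{Lemma}\label{presentation}
$V(\La)=\U^-\big/\sum_i\sum_{r>\La(h_i)}\U^-f_i^{(r)}$.
\end{Lemma}
\Proof The right side $V'$ is an admissible quotient of $\Ver(\La)$, and $V(\La)$ is $V'$ modulo torsion. Let $k$ be algebraically closed. The minimal parabolic groups act on $V'_k$. So the generator defines a morphism $Z_{\bf i}\to\mathbb P(V'_k)$ for a reduced word ${\bf i}$ of $w$. The dual of the span of its image embeds in $H^0(Z_{\bf i},\mathcal L_\La)=V_w(\La)_k^*$. This span maps onto $V_w(\La)_k$, hence isomorphically. These spans exhaust $V'_k$. Therefore $V'_k=V(\La)_k$ for all $k$, and $V'$ has no torsion. \End

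\begin{Lemma}\label{universal}
Let $V$ be an admissible $\U_R$-module, $\la,\mu\in P^+$, and $v\in V_{\la-\mu}$. Suppose that $f_i^{(r)}v=0$ for $r>\la(h_i)$, and $e_i^{(r)}v=0$ for $r>\mu(h_i)$. Then there is a unique morphism
\[
 \phi_v:V(\la)_R\otimes V(\mu)_R^\omega\to V\quad\mbox{with}\quad\phi_v(v_\la\otimes v_\mu)=v .
\]
\end{Lemma}
\Proof By the tensor identity, $\Ver(\la)\otimes V(\mu)^\omega$ is induced from the $\U^0\U^+$-module $\Z v_\la\otimes V(\mu)^\omega$. By Lemma \ref{presentation}, twisted by $\omega$, it has a unique morphism to $V$ which sends $v_\la\otimes v_\mu$ to $v$. Let $N$ be the kernel of $\Ver(\la)\to V(\la)$. Since $\U^-$ acts trivially on $v_\mu$, the same lemma shows that this morphism kills $N\otimes v_\mu$. This subgroup generates $N\otimes V(\mu)^\omega$ over $\U^+$. \End

Every admissible module is thus a quotient of a sum of such tensor products. In particular its weights are $W$-invariant, and $E(k)$ acts on every admissible $\U_k$-module.

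\subsection{The cones of highest weight vectors}

For symmetrizable $A$, results of the following kind are due to Kac and Peterson \cite{KP} in characteristic zero, and to P. Littelmann \cite{Li} in general. For arbitrary $A$ compare S. Kato \cite{Kat}. We prove the form we need by the method of A. Ramanathan \cite{Ra}.

\begin{Prop}\label{linear}
Let $n\geq1$. If $z\in V((n+1)\La)_R$ lies in $V_w(\La)_R\otimes V(n\La)_R$, then $z\in V_w((n+1)\La)_R$.
\end{Prop}
\Proof We have to show that
\[
 V((n+1)\La)/V_w((n+1)\La)\;\to\;\big(V(\La)/V_w(\La)\big)\otimes V(n\La)
\]
is injective over every ring. The weight spaces are free of finite rank, so it suffices to take $R=k=\overline{\F}_p$.

Choose $w'\geq w$ with $z\in V_{w'}((n+1)\La)_k$, and put $\mathcal L=\mathcal L_\La$. Let $f\in H^0(S_{w'},\mathcal L^{n+1})$ vanish on $S_w$. We claim that
\begin{equation}\label{lc}
 f=\sum_s l_sc_s,\qquad l_s\in H^0(S_{w'},\mathcal L),\quad l_s|_{S_w}=0,\quad c_s\in H^0(S_{w'},\mathcal L^n).
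\end{equation}
Multiplication is dual to the Cartan map. So (\ref{lc}) gives $f(z)=0$, which proves the proposition.

Let $Y$ be the variety of pairs of flags whose first member lies in $S_{w'}$ and whose relative position is at most $w''$. Take $w''$ so large that $Y\supseteq S_{w'}\times S_{w'}$. The variety $Y$ is a locally trivial bundle over $S_{w'}$ with fibre $S_{w''}$, so it is normal. The Bott-Samelson variety of the concatenation of reduced words for $w'$ and $w''$ maps birationally onto $Y$. By Theorem \ref{mathieu} c) and \cite[Lemma 1.1.8]{BrK}, $Y$ is split compatibly with the diagonal of $S_{w'}$ and with the preimage of $S_w$.

By Theorem \ref{mathieu} a), $f$ is given by a homogeneous polynomial of degree $n+1$ on $V(\La)_k$. For $q=p^r\geq n+1$ write $f^{q-1}=\sum a_sb_s$, with polynomials of degrees $q-n-1$ and $nq$. The section $\sum fa_s\boxtimes b_s$ of $(\mathcal L\boxtimes\mathcal L^n)^q$ on $Y$ vanishes over $S_w$ and equals $f^q$ on the diagonal. The $r$-fold splitting maps it to a section of $\mathcal L\boxtimes\mathcal L^n$ which vanishes over $S_w$ and equals $f$ on the diagonal. Restriction to $S_{w'}\times S_{w'}$ and the K\"unneth formula give (\ref{lc}). \End

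\begin{Cor}\label{cone}
Let $k$ be any field and $0\neq x\in V(\La)_k$. If $x^{\otimes n}\in V(n\La)_k$ for all $n$, then $x\in k^\times E(k)v_\La$.
\end{Cor}
\Proof Choose $w$ with $x\in V_w(\La)_k$. Then $x^{\otimes n}\in V_w(n\La)_k$ for all $n$. So $[x]$ lies on the image of $S_w$ in $\mathbb P(V_w(\La)_{\bar k})$, whose homogeneous coordinate ring is $\bigoplus_nH^0(S_w,\mathcal L_\La^n)$.

After decreasing $w$ we may assume that $[x]$ is in the image of the open cell, and that $w$ is minimal in its coset modulo the stabilizer of $\La$. By the description of the coordinate ring, the map from $S_w$ to its image is its own Stein factorization. Over the image of the open cell it is injective, hence an isomorphism. The cell is a product of root groups and is defined over the prime field. Therefore $[x]$ comes from one of its $k$-points. \End

\section{The Tannaka-Krein reconstruction over a ring}

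A {\it bound} is a finite union of sets $\Sigma_\La=\{\nu\in P\mid\nu\le\La\}$. Let $\Oa(R)$ be the category of admissible $\U_R$-modules whose weights lie in a bound and whose weight spaces are free of finite rank. All their weights lie in $X\cap P$. The restricted dual $V^\vee=\bigoplus_\nu V_\nu^*$, with $\U$ acting through $*$, is again in $\Oa(R)$.

A {\it tensor endomorphism} of a category of modules is a family of $R$-linear maps $m_V:V\to V$ which commutes with all morphisms, satisfies $m_{V\otimes V'}=m_V\otimes m_{V'}$, and is the identity on the trivial module $R$.

\begin{Def}
$M(R)$ is the monoid of tensor endomorphisms $m$ of $\Oa(R)$ such that the transpose of each $m_V$ preserves $V^\vee$.
\end{Def}
For symmetrizable $A$ and a field of characteristic zero this is the monoid of \cite{M1}. The formula $(m^*\phi)(v)=\phi(mv)$, for $\phi\in V^\vee$, defines an anti-involution of $M(R)$. On $V(\La)_R$ we have $\langle mv,v'\rangle=\langle v,m^*v'\rangle$. Put $\theta_\La(m)=\langle v_\La,mv_\La\rangle$; this is multiplicative in $\La$. The monoid
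\[
 \TD(R)=\Hom\big((X\cap P,+),(R,\cdot)\big)
\]
embeds in $M(R)$, with $t$ acting on $V_\nu$ by $t(\nu)$.

\subsection{The universal modules}

Fix $\mu\in P$ and a bound $\Sigma$. There is an admissible $\U$-module $D(\mu,\Sigma)$, with weights in $\Sigma$ and a generator ${\bf v}$ of weight $\mu$, which has the following property. If $V$ is an admissible $\U_R$-module with weights in $\Sigma$ and $v\in V_\mu$, then there is a unique morphism
\[
 \psi_v:D(\mu,\Sigma)_R\to V\quad\mbox{with}\quad\psi_v({\bf v})=v .
\]
Indeed, by the $W$-invariance of the weights, Lemma \ref{universal} applies to all these $v$ with one pair $(\mu+\kappa,\kappa)$. Divide $V(\mu+\kappa)\otimes V(\kappa)^\omega$ by the submodule generated by the weight spaces outside $\Sigma$.

In finite type the next result belongs to S. Donkin's theory of generalized Schur algebras \cite{Do}. For symmetrizable $A$ compare \cite{Kas}. We put $V(\La)=0$ if $\La\notin P^+$.

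\begin{Prop}\label{filtration}
Let $\La$ be maximal in $\Sigma$. There is an exact sequence
\[
 0\to V(\La)\otimes V(\La)_\mu\to D(\mu,\Sigma)\to D(\mu,\Sigma\setminus\{\La\})\to0 ,
\]
whose first map is $uv_\La\otimes u'v_\La\mapsto uu'^*{\bf v}$, for $u\in\U^-$ and $u'\in\U^-_{\mu-\La}$. In particular $D(\mu,\Sigma)$ has a finite filtration by Weyl modules, and lies in $\Oa(\Z)$.
\end{Prop}
\Proof Call the last two modules $D$ and $D'$. The kernel $N$ of $D\to D'$ is generated by $D_\La=\U^+_{\La-\mu}{\bf v}$, which consists of highest weight vectors. If $\La$ is not dominant, or if $\La\not\geq\mu$, there is nothing to prove. For $r>\La(h_i)$, the element $\La-r\al_i$ is not a weight of $D$, since its $i$-th reflection is greater than $\La$. By Lemma \ref{presentation} the first map is therefore well defined, with image $N$.

Its source is free, so we may prove injectivity over $\C$. We use induction on the number of elements $\nu\geq\mu$ of $\Sigma$. We have
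\[
 D_\La^*=\Hom(D,V(\La)_\C^\vee)=(V(\La)_{\C,\mu})^* .
\]
So it remains to show that the kernel $N'$ of $V(\La)_\C\otimes D_\La\to N$ is zero. For symmetrizable $A$ this is clear, because $V(\La)_\C$ is irreducible.

In general we use S. Kumar's theorem \cite{Ku}: for any $A$ and $\nu\in P^+$, the module $V(\nu)_\C$ has a resolution by the modules
\[
 C_p=\bigoplus_{\ell(w)=p}\Ver(w(\nu+\rho)-\rho).
\]
Write $H_p(V)$ for the sum of the dominant weight spaces of $H_p(\n^-,V)$. By the resolution, $H_p$ vanishes on Weyl modules for $p>0$. By induction it vanishes on $D'$.

We claim that $H_1(D)=0$. This means that every extension of weight modules
\[
 0\to D^\vee\to L\to\Ver(\nu)\to0,\qquad\nu\in P^+\cap\Sigma,
\]
splits. The map $e_i:D^\vee_\nu\to D^\vee_{\nu+\al_i}$ is onto, so $v_\nu$ has a lift $v_i\in L_\nu$ with $e_iv_i=0$. Put $n=\nu(h_i)$. For $j\ne i$, the vector $e_jv_i\in D^\vee$ has $h_i$-weight $n+a_{ij}$, and it is killed by $e_i^{1-a_{ij}}$ by the Serre relation. Hence it is killed by $f_i^{n+1}$. So $f_i^{n+1}v_i$ is killed by $\n^+$, and $C_1\to\Ver(\nu)$ lifts to $L$.

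The composite $C_2\to L$ has values in $D^\vee$. It is zero, because highest weight vectors of $D^\vee$ have dominant weights. So the image of $C_1$ meets $D^\vee$ trivially. The quotient $\bar L$ of $L$ by this image is an extension of $V(\nu)_\C$ by $D^\vee$. It is admissible with weights in $\Sigma$, so $\bar L^\vee\to D$ splits by the universal property. Thus $D^\vee$ is a retract of $\bar L$, and of $L$. This proves the claim.

From $H_2(D')=H_1(D)=0$ we get $H_1(N)=0$. Hence $H_0(N')$ embeds in $H_0(V(\La)_\C\otimes D_\La)$, which has weight $\La$. As $N'_\La=0$, we find $H_0(N')=0$. A maximal weight of $N'$ would be dominant and would occur in $H_0(N')$. So $N'=0$. \End

\begin{Cor}\label{functor}
An element of $M(R)$ is the same as a family of endomorphisms of the modules $V_R$, $V\in\Oa(\Z)$, which is natural in $V$, respects tensor products and the trivial module, and has restricted transposes. So $M$ is a functor. If $R\subseteq R'$, then $M(R)$ consists of the elements of $M(R')$ which preserve all these $V_R$.
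\end{Cor}
\Proof Given such a family, the only possible extension to $V\in\Oa(R)$ is $mv=\psi_v(m{\bf v})$. It is independent of $\Sigma$, linear and natural. It respects tensor products, because $\psi_{v\otimes v'}$ factors through $\psi_v\otimes\psi_{v'}$ by a morphism defined over $\Z$. Extend $m^*$ in the same way. For $\phi\in V^\vee_\la$, naturality with respect to the transpose $V\to D(\la,\Sigma)^\vee_R$ of $\psi_\phi$ gives $\phi(mv)=(m^*\phi)(v)$. \End

\subsection{The coordinate ring}

Let $\A_{\la\mu}(\Sigma)=(D(\mu,\Sigma)_\la)^*$. This is the group of matrix coefficients $u\mapsto\phi(uv)$ on $\U$, where $v\in V_\mu$, $\phi\in V_\la^\vee$, and $V\in\Oa(\Z)$ has weights in $\Sigma$. The tensor product makes $\A=\bigoplus_{\la,\mu}\bigcup_\Sigma\A_{\la\mu}(\Sigma)$ a commutative ring. For symmetrizable $A$ it is a $\Z$-form of the algebra of strongly regular functions. Every $m\in M(R)$ defines a ring homomorphism $m:\A\to R$, which sends the above coefficient to $\phi(mv)$. This homomorphism determines $m$.

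A {\it triple} is $\tau=(\La,\la,\mu)$ with $\La\in P^+$ and $\la,\mu\le\La$. Its {\it depth} $\dep(\tau)\in\Nn$ is the height of $2\La-\la-\mu$. Put $\A_\tau=\A_{\la\mu}(\Sigma_\La)$.

The first map of Proposition \ref{filtration} is given by the same formula for all $\Sigma$ in which $\La$ is maximal. By induction, $\A_{\la\mu}(\Sigma)$ is therefore the sum of the $\A_{(\La,\la,\mu)}$ with $\La\in\Sigma$. We obtain exact sequences
\begin{equation}\label{symbol}
 0\to\sum_{\La'<\La}\A_{(\La',\la,\mu)}\to\A_{(\La,\la,\mu)}\to V(\La)^\vee_\la\otimes V(\La)^\vee_\mu\to0 .
\end{equation}
We call the image of $F$ its {\it symbol}. It is the form $uv_\La\otimes u'v_\La\mapsto F(uu'^*)$.

We have $\A_\tau\A_{\tau'}\subseteq\A_{\tau+\tau'}$. Symbols multiply by the duals of the Cartan maps. Indeed, if $V$ and $V'$ have weights in $\Sigma_\La$ and $\Sigma_{\La'}$, then $(V\otimes V')_{\La+\La'}=V_\La\otimes V'_{\La'}$.

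\begin{Lemma}\label{unique}
Let $m_1,m_2\in M(R)$. Suppose that for each $\La\in P^+$ one of the following holds: $m_1$ and $m_2$ vanish on all $\A_{(\La,\la,\mu)}$, or $m_1,m_1^*,m_2,m_2^*$ all fix $v_\La$. Then $m_1=m_2$.
\end{Lemma}
\Proof We show $m_1(F)=m_2(F)$ for $F\in\A_\tau$, $\tau=(\La,\la,\mu)$, by induction on the depth. We may assume the second alternative for $\La$. Let $\sum_s\phi_s\otimes\chi_s$ be the symbol of $F$. Define matrix coefficients by $F_s(u)=\phi_s(uv_\La)$ and $F'_s(u)=\chi_s(u^*v_\La)$. Then $m_1$ and $m_2$ agree on $F_s$ and $F'_s$, and both are $1$ on $\theta_\La$. The element
\[
 \theta_\La F-\sum_sF_sF'_s\;\in\;\A_{(2\La,\la+\La,\mu+\La)}
\]
has symbol zero. By (\ref{symbol}) it is a sum of terms belonging to triples of depth less than $\dep(\tau)$. So $m_1$ and $m_2$ agree on it. \End

\section{The unit group and the Lie algebra}

\subsection{Opposite pairs}

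Let $G(R)$ be the monoid of tensor endomorphisms of the category of all admissible $\U_R$-modules. No condition on duals is imposed. For $g\in G(R)$ define $\omega(g)$ by $\omega(g)_V=g_{V^\omega}$.

\begin{Def}
An opposite pair over $R$ consists of vectors $x_\La,y_\La\in V(\La)_R$, $\La\in P^+$, such that $x_0=y_0=1$ and
\[
 x_{\La+\La'}=x_\La\otimes x_{\La'},\qquad y_{\La+\La'}=y_\La\otimes y_{\La'},\qquad\langle x_\La,y_\La\rangle=1 .
\]
\end{Def}
The idea of embedding the group in a sum of highest and lowest weight modules is due to Kac and Peterson \cite{KP}.

\begin{Theorem}\label{units}
a) For every ring $R$, the map $g\mapsto(gv_\La,\omega(g)v_\La)_\La$ is a bijection from $G(R)$ to the set of opposite pairs.

b) For a field $k$ we have $G(k)=E(k)$.

c) $G(R)$ is a group. Restriction identifies it with the unit group of $M(R)$, and $g^*=\omega(g)^{-1}$.
\end{Theorem}
\Proof a) The image of $g$ is an opposite pair $(x,y)$, because the Cartan maps and the forms are morphisms. In the situation of Lemma \ref{universal}, naturality gives
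\begin{equation}\label{formula}
 gv=\phi_v(x_\la\otimes y_\mu).
\end{equation}
Conversely, given a pair, use (\ref{formula}) as a definition. Replacing $(\la,\mu)$ by $(\la+\kappa,\mu+\kappa)$ composes $\phi_v$ with two Cartan maps and the contraction $V(\kappa)\otimes V(\kappa)^\omega\to\Z$. So (\ref{formula}) is independent of $(\la,\mu)$. By the uniqueness of $\phi_v$ it is linear and natural. Also $\phi_{v\otimes v'}$ is the composite of $\phi_v\otimes\phi_{v'}$ with Cartan maps, so $g$ respects tensor products. The cases $\mu=0$ and $\la=0$ show that $(x,y)$ is the pair of $g$.

b) Let $(x,y)$ be a pair. By Corollary \ref{cone} we may translate it by $E(k)$ so that $x_\rho\in kv_\rho$. Then $x_\La\in k^\times v_\La$ for all $\La$. Using $T(k)$ we arrange $x_\La=v_\La$. Corollary \ref{cone} and the Birkhoff decomposition now give $y_\rho=uv_\rho$ with $u\in U^-(k)$. It follows that $y_\La=uv_\La$ for all $\La$, so we have the pair of $\omega(u)$. Thus $E(k)\to G(k)$ is onto. An element of the kernel lies in $B^+(k)\cap B^-(k)=T(k)$, and is therefore trivial.

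c) Let $g\in G(R)$, and let $V$ be $V(\La)$ or $V(\La)^\omega$. We show that $g$ is bijective on $V_R$. The monoid $P^+$ is finitely generated and the Cartan maps are split. So the pair of $g$ is defined over a finitely generated subring, and we may assume that $R$ is Noetherian.

Consider the class of $R$-modules $N$ for which $g$ is bijective on $V_R\otimes_RN$. It is closed under directed unions. Since $V$ is free, it contains the third term of a short exact sequence whenever it contains two. By b) it contains the fraction field $k(\mathfrak p)$ of $R/\mathfrak p$ for every prime $\mathfrak p$. Suppose that $\mathfrak p$ is maximal among the primes for which $R/\mathfrak p$ is not in the class. Every finitely generated submodule of $k(\mathfrak p)/(R/\mathfrak p)$ is filtered by modules $R/\mathfrak q$ with primes $\mathfrak q\supsetneq\mathfrak p$. So this quotient is in the class, a contradiction. Hence all $R/\mathfrak p$ are in the class, and so is $R$.

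Now $(g^{-1}v_\La,\omega(g)^{-1}v_\La)$ is an opposite pair, and it defines a right inverse of $g$. So $G(R)$ is a group.

For $V\in\Oa(R)$ the pairing $V^\omega\otimes V^\vee\to R$ is a morphism. Hence $g$ restricts to an element of $M(R)$ with $g^*=\omega(g)^{-1}$. This restriction determines the pair of $g$. Finally let $m\in M(R)$ be a unit, and let $g$ belong to the pair $(mv_\La,(m^*)^{-1}v_\La)$. Then $g^{-1}m$ and its adjoint fix all $v_\La$. By Lemma \ref{unique} we get $m=g$. \End

\Remark The proof of a) works for any full tensor subcategory which contains all $V(\La)_R$ and $V(\La)^\omega_R$. Elements of $G(R)$ preserve admissible duals, since they act on them. So b) contains the conjecture on the Tannaka monoid stated in \cite{M1} and \cite{M3}.

\begin{Prop}
The functor $G$ is the directed union of affine schemes $G_w$, $w\in W$, along closed immersions. Each $G_w$ is flat and of finite type over $\Z$, with normal irreducible geometric fibres.
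\end{Prop}
\Proof Let $G_w(R)$ consist of the pairs with $x_\La,y_\La\in V_w(\La)_R$ for all $\La$. For any pair there is a $w$ with $x_\rho,y_\rho\in V_w(\rho)_R$. Proposition \ref{linear} gives $x_{n\rho}\in V_w(n\rho)_R$. Contracting $x_\La\otimes x_{n\rho-\La}$ with $y_{n\rho-\La}$, for large $n$, gives $x_\La\in V_w(\La)_R$. The same holds for $y_\La$. So $G=\bigcup_wG_w$.

$G_w$ is closed in the square of $\mathrm{Spec}\bigoplus_\La V_w(\La)^*$. This ring is generated in the degrees $\La_i$ and $P_0$, so it is finitely generated. By the Segre embedding, the locus where all $x_\La$ are unimodular is a $T$-torsor over $\mathcal S_w=\mathrm{Proj}\bigoplus_nV_w(n\rho)^*$. The scheme $\mathcal S_w$ is flat, with geometric fibres $S_w$. Therefore $G_w$ is a $T$-torsor over the open subscheme $\langle x_\rho,y_\rho\rangle\neq0$ of $\mathcal S_w\times\mathcal S_w$, which meets every fibre. \End

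\subsection{The Lie algebra}

\begin{Theorem}
Let $\epsilon^2=0$. The kernel of $M(R[\epsilon])\to M(R)$ consists of the elements $1+\epsilon z$ with a unique $z\in\g_\Z\otimes R$.
\end{Theorem}
\Proof These elements lie in the kernel. Any element of the kernel is a unit, with pair $(v_\La+\epsilon\xi_\La,\;v_\La+\epsilon\eta_\La)$, where
\begin{equation}\label{tangent}
 \xi_{\La+\La'}=\xi_\La\otimes v_{\La'}+v_\La\otimes\xi_{\La'} .
\end{equation}
The coefficient of $v_\La$ in $\xi_\La$ is additive in $\La$. So it is $\La(h)$ for a unique $h\in H_R$.

Fix $\beta>0$. If all $\La(h_i)$ are large, Lemma \ref{presentation} shows that the component of $\xi_\La$ of weight $\La-\beta$ is $z_\beta v_\La$ for a unique $z_\beta\in\U^-_{R,-\beta}$. Project the second factor of (\ref{tangent}) to its highest weight space. This shows that $z_\beta$ is independent of $\La$, and that it gives this component for every $\La\in P^+$. Taking both $\La$ and $\La'$ large shows that $z_\beta$ is primitive.

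For almost all $\beta$, the element $z_\beta$ kills every $v_{\La_i}$. By (\ref{tangent}) it then kills every $v_\La$, so it is zero. Thus $\xi_\La=(z^-+h)v_\La$ with a unique $z^-\in\n^-_\Z\otimes R$. In the same way $\eta_\La=\omega(h'+z^+)v_\La$. The pairing condition gives $h=h'$. So we have the pair of $1+\epsilon(z^-+h+z^+)$. \End

\section{The proof of $M(R)=G(R)\TD(R)G(R)$ for principal ideal domains}

\subsection{A characterization of the idempotents $e_J$}

A subset $J\subseteq I$ is {\it special} if it has no component of finite type. The empty set is special. For special $J$, by \cite[Theorem 4.3]{K}, there is an element $c=\sum_{j\in J}c_jh_j$ with positive integers $c_j$ and $\al_i(c)\le0$ for all $i$.

Every weight $\nu$ of $V(\La)$ satisfies $\nu(c)\geq\La(c)\geq0$. Moreover
\begin{equation}\label{face}
 \nu(c)=0\quad\Longleftrightarrow\quad\La(c)=0\;\mbox{ and }\;\nu\in\La-Q_{J^\perp}.
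\end{equation}
Indeed, $\al_i(c)<0$ for $i\notin J\cup J^\perp$. For $j\in J$, the element $f_j$ commutes with the $f_i$, $i\in J^\perp$, and it kills $v_\La$ if $\La(c)=0$.

Let $e_J\in\TD(\Z)$ be the projection onto the weight spaces with $\nu(c)=0$. This is the idempotent $e(R(J))$ of \cite{M1}.

Without complete reducibility, an element which kills the Weyl modules might still be nonzero on their extensions. The next lemma excludes this. We pass to the ring of symbols, as in the contraction of a reductive group action \cite{Gr}.

\begin{Lemma}\label{vanishing}
Let $k$ be a field, and let $J$ be special. Suppose that $m\in M(k)$ vanishes on $V(\La_j)_k$ for all $j\in J$. Then $m$ vanishes on $\A_{(\La,\la,\mu)}$ whenever $\La(c)>0$.
\end{Lemma}
\Proof Call a triple $\tau$ {\it active} if $m$ is nonzero on $\A_\tau$. Call it {\it basic} if its first entry is some $\La_i$ or lies in $P_0$. The duals of the Cartan maps are onto. By (\ref{symbol}) and induction on the depth, $\A_{(\La,\la,\mu)}$ is therefore spanned by products
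\begin{equation}\label{products}
 \A_{\tau_1}\cdots\A_{\tau_r},\qquad\tau_s\mbox{ basic},\quad\sum_s\tau_s=(\La',\la,\mu),\quad\La'\le\La .
\end{equation}
Suppose that the lemma fails. Since $\La'(c)\geq\La(c)$, there is an active triple with first entry $\La_j$, $j\in J$. Among these choose $\tau_0$, with first entry $\La_j$, for which $\eta=\dep(\tau_0)/c_j$ is minimal. For $\tau=(\La,\la,\mu)$ put
\[
 \gamma(\tau)=\dep(\tau)-\eta\,\La(c).
\]
This function is additive. It is strictly increasing in $\La$, because $2-\eta\al_i(c)>0$. It is nonnegative on active basic triples. By (\ref{products}) it is nonnegative on all active triples.

If $\gamma(\tau)=0$, it follows that $m$ kills the left term of (\ref{symbol}). So $m$ defines an element $z_\tau\in V(\La)_{k,\la}\otimes V(\La)_{k,\mu}$. Let $z_\La$ be the sum of these elements for fixed $\La$. The sum is finite, since the depth is fixed. We have $z_{\La_j}\neq0$, because $\gamma(\tau_0)=0$.

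Under the Cartan maps in both factors,
\[
 z_{\La+\La'}=z_\La\otimes z_{\La'} .
\]
To check this, evaluate on the symbols of $F\in\A_\tau$ and $F'\in\A_{\tau'}$. If $\gamma(\tau)=\gamma(\tau')=0$, the equation is $m(FF')=m(F)m(F')$. Otherwise the right side is zero. So is the left side: either $\gamma(\tau+\tau')\neq0$, or one of $\tau,\tau'$ has negative $\gamma$ and is not active.

The module $V(2\La_j)_k$ consists of symmetric tensors. So $z_{\La_j}\otimes z_{\La_j}$ is unchanged when the two left factors are exchanged. This says that the $2\times2$ minors of $z_{\La_j}$ vanish, so $z_{\La_j}=x\otimes y$. Furthermore $x^{\otimes n},y^{\otimes n}\in V(n\La_j)_k$ for all $n$.

By Corollary \ref{cone} and (\ref{extremal}), $z_\tau\neq0$ for some $\tau=(\La_j,\la,\mu)$ with $\la,\mu\in W\La_j$. The symbols of $\A_\tau$ form a group of rank one. It is generated by the symbol of an extremal matrix coefficient of $V(\La_j)$. So $m$ is nonzero on $V(\La_j)_k$, a contradiction. \End

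\begin{Theorem}\label{rigid}
Let $k$ be a field, $m\in M(k)$, and $J\subseteq I$. Suppose that $m$ vanishes on $V(\La_j)_k$ for $j\in J$. Suppose also that $m$ and $m^*$ fix $v_\La$ for all $\La\in P^+$ which vanish on the $h_j$, $j\in J$. Then $J$ is special and $m=e_J$.
\end{Theorem}
\Proof Suppose that $J$ has a component $C$ of finite type, and let $j\in C$. The weight spaces of $V(\La_j)$ with weights in $\La_j-Q_C$ form a lattice of finite rank $r$. Let $v\in V(\La_j)^{\otimes r}$ be the antisymmetrization of a basis of it. This vector is nonzero over $k$. It is invariant under the semisimple Lie algebra of $C$, and it is killed by $e_i$ for $i\notin C$. So it is a highest weight vector, and its weight $\nu$ vanishes on $h_i$ for all $i\in J$. Since $m$ fixes $v_\nu$, it fixes $v$. But $m$ is zero on $V(\La_j)_k^{\otimes r}$.

Hence $J$ is special. By Lemma \ref{vanishing}, Lemma \ref{unique} applies to $m$ and $e_J$. \End

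\subsection{Minors and integral elements}

For $m\in M(R)$ let $\mathfrak d_i(m)$ be the ideal generated by the matrix entries of $m$ on $V(\La_i)_R$. It depends only on the double coset $G(R)mG(R)$. The next proof follows the covering argument of \cite[Section 5.4]{M1}.

\begin{Lemma}\label{minor}
Let $k$ be a field and $m\in M(k)$. Let $\la$ be the sum of the $\La_i$ with $\mathfrak d_i(m)\neq0$. Then $\theta_\la(nmn')\neq0$ for some $n,n'\in N_\Z$.
\end{Lemma}
\Proof We may assume that $k$ is infinite. Consider $g=x_{-i_1}(a_1)\cdots x_{-i_r}(a_r)$. If the word contains enough subwords, each $mgv_{\La_i}$ with $\mathfrak d_i(m)\ne0$ is a nonzero polynomial in the $a_s$. So there is a $g$ with $mgv_\la\neq0$.

By naturality, Corollary \ref{cone} applies to every nonzero vector of $M(k)v_\la$. So (\ref{extremal}) gives an $n\in N_\Z$ with $\langle nv_\la,mgv_\la\rangle\neq0$. Then $m^*nv_\la\neq0$. The same argument gives an $n'$ with $\langle m^*nv_\la,n'v_\la\rangle\neq0$. This number is $\theta_\la(n^{-1}mn')$. \End

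\begin{Cor}
For every ring $R$, an element $m\in M(R)$ is a unit if and only if $\mathfrak d_i(m)=R$ for all $i$. In particular $G$ is open in $M$.
\end{Cor}
\Proof The condition is necessary. If it holds, Lemma \ref{minor}, applied to the residue fields, shows that the elements $\theta_\rho(nmn')$ generate the unit ideal. Bijectivity of $m$ and $m^*$ can be checked locally. After localizing and multiplying by $N_\Z$ and $T(R)$, we may assume $\theta_\La(m)=1$ for all $\La$. Let $u,u'\in G(R)$ belong to the pairs $(mv_\La,v_\La)$ and $(m^*v_\La,v_\La)$. Then $u^{-1}m\,\omega(u')=1$ by Lemma \ref{unique}. \End

For the rest of this section $R$ is a domain with fraction field $K$. Then $G(R)$ consists of the elements of $E(K)$ whose pair is defined over $R$. It contains $T(R)$ and the groups $\varphi_i(SL_2(R))$. Let $E(R)$ be the subgroup they generate, and put $U^\pm(R)=G(R)\cap U^\pm(K)$.

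If finitely generated ideals of $R$ are principal, then $SL_2(R)$ is transitive on $\mathbb P^1(K)$. Steinberg's induction along a reduced word gives the Iwasawa decomposition
\begin{equation}\label{iwasawa}
 E(K)=E(R)B^+(K),
\end{equation}
compare \cite[Section 3]{MM}.

\begin{Lemma}\label{unipotent}
Let $\la\in P^+$ and $u\in U^-(K)$ with $uv_\la\in V(\la)_R$. Then $uv_\la=u'v_\la$ for some $u'\in U^-(R)$.
\end{Lemma}
\Proof Let $J=\{j\mid\la(h_j)=0\}$. Let $p$ be the projection of $\U^-$ onto the degrees in $-Q_J$. It is a map of Hopf algebras. With the antipode $\iota$ define
\[
 \Pi(a)=\sum a_{(1)}\,\iota(p(a_{(2)})),\qquad a\in\U^- .
\]
This map preserves degrees and is defined over $\Z$. It kills the left ideal $\mathcal I$ generated by the $f_j^{(r)}$, $j\in J$, $r\geq1$.

Write $u$ as a product of negative root elements. This expresses it as a group-like series $\sum_\beta u_\beta$ with $u_\beta\in\U^-_{K,-\beta}$. The series $p(u)$ is the product of the factors with roots in $-Q_J$. So $u'=\Pi(u)=u\,p(u)^{-1}$ lies in $U^-(K)$, and $u'v_\la=uv_\la$.

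The Cartan maps are split, so $uv_{n\la}\in V(n\la)_R$ for all $n$. For large $n$, Lemma \ref{presentation} gives $u_\beta\in\U^-_R+\mathcal I_K$. Hence all components of $u'$ lie in $\U^-_R$. The pair $(u'v_\La,v_\La)$ of $u'$ is therefore defined over $R$. \End

\subsection{Elementary divisors}

Call $d=(d_i)\in R^I$ a {\it system of divisors} if $J=\{i\mid d_i=0\}$ is special, and $d_i^2$ divides $\prod_{j\neq i}d_j^{-a_{ji}}$ for all $i\notin J$. Here $0^0=1$.

Define $t\in T(K)$ by $t(\La_i)=d_i$ for $i\notin J$, and by $t=1$ on $P_0$ and on the $\La_j$, $j\in J$. Put $t_d=te_J$. The divisibility condition is empty for $i\notin J^\perp$. For $i\in J^\perp$ it says that $t(-\al_i)\in R$. By (\ref{face}) we conclude
\begin{equation}\label{td}
 t_d\in\TD(R)\qquad\mbox{and}\qquad\mathfrak d_i(t_d)=d_iR .
\end{equation}

\begin{Theorem}\label{main}
Let $R$ be a principal ideal domain. Then
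\[
 M(R)\;=\;G(R)\TD(R)G(R)\;=\;\bigsqcup_d\,G(R)\,t_d\,G(R),
\]
where $d$ runs through the systems of divisors modulo $(R^\times)^I$. An element $m$ lies in the double coset of $t_d$ if and only if $\mathfrak d_i(m)=d_iR$ for all $i$.
\end{Theorem}
\Proof By (\ref{td}) it suffices to show that every double coset contains some $t_d$. Let $J$ be the set of $j$ for which $\mathfrak d_j$ is zero on the double coset, and put $\la=\sum_{i\notin J}\La_i$. By Lemma \ref{minor}, applied over $K$, the function $\theta_\la$ is not identically zero on the double coset. Choose $m$ in it such that $\delta=\theta_\la(m)$ generates a maximal member of the family of ideals obtained in this way. Then $\delta\ne0$.

We claim that, for every such choice,
\begin{equation}\label{divides}
 mv_\la\in\delta V(\la)_R\qquad\mbox{and}\qquad m^*v_\la\in\delta V(\la)_R .
\end{equation}
By Corollary \ref{cone} and (\ref{iwasawa}) we have $mv_\la=a\,gv_\la$ with $a\in K^\times$ and $g\in E(R)$. Then $a=\theta_\la(g^{-1}m)$ lies in $R$ and divides $\delta$. By maximality $aR=\delta R$. Since $\theta_\la$ is invariant under $*$, the same argument applies to $m^*$.

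By the Birkhoff decomposition, $\delta^{-1}mv_\la$ and $\delta^{-1}m^*v_\la$ lie in $U^-(K)v_\la$. By (\ref{divides}) and Lemma \ref{unipotent} they equal $uv_\la$ and $u'v_\la$ with $u,u'\in U^-(R)$. Replace $m$ by $u^{-1}m\,\omega(u')$. Then
\[
 mv_\la=m^*v_\la=\delta v_\la .
\]
Since $v_\la=\bigotimes_{i\notin J}v_{\La_i}$, each of these $v_{\La_i}$ is an eigenvector of $m$ and of $m^*$. Both eigenvalues equal $d_i:=\theta_{\La_i}(m)\in R\setminus\{0\}$. For $\La\in P_0$ the element $\theta_\La(m)$ is a unit. After multiplying by an element of $T(R)$ which is $1$ on all $\La_i$, we may assume that these units are $1$.

Put $d_j=0$ for $j\in J$, and define $t\in T(K)$ as above. Theorem \ref{rigid} applies to $t^{-1}m\in M(K)$. So $J$ is special and $m=te_J$.

It remains to check the divisibility condition. Let $i\in J^\perp$. Then
\[
 m\,x_{-i}(1)v_\la=\delta\,\big(v_\la+t(-\al_i)f_iv_\la\big).
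\]
So $mx_{-i}(1)$ is another maximal choice, and (\ref{divides}) applies to it. The vector $f_iv_\la$ is a basis of its weight space. Hence $t(-\al_i)\in R$. \End

\Remark For a field, a system of divisors modulo units is just a special set, and we recover (\ref{mokler}). In general the double cosets with $J=\emptyset$ form $M(R)\cap E(K)$. So every element of the Kac-Moody group over $K$ which maps all lattices $V_R$, $V\in\Oa(\Z)$, into themselves has a Cartan decomposition.

\subsection{Discrete valuation rings}

In (\ref{mokler}) the unit group is generated by the torus and the root groups. Over a general ring this fails already for $SL_2$, see \cite{Co}. We check it for valuation rings, so that Mokler's statement carries over word for word to discrete valuation rings. The groups $E(R)$ over valuation rings are studied in \cite{He} and \cite{MM}; as in \cite{MM} we compare the Bruhat decomposition over $K$ with the Birkhoff decomposition over the residue field.

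\begin{Lemma}\label{generation}
If $R$ is a valuation ring, then $G(R)=E(R)$, and this group is generated by $T(R)$ and the $x_{\pm i}(R)$.
\end{Lemma}
\Proof $SL_2(R)$ is generated by elementary matrices. We have $G(R)\cap B^+(K)=T(R)U^+(R)$. By (\ref{iwasawa}) it therefore suffices to show $U^\pm(R)\subseteq E(R)$. Write $B^\pm=B^\pm(K)$. For $u\in U^\mp(R)$ let $|u|$ be the length of its Bruhat cell with respect to $B^\pm$. We use induction on $|u|$, for both signs together. By symmetry let $u\in U^-(R)$ and $l=|u|>0$.

Let $\mathfrak m$ be the maximal ideal. Write $uB^+=g_1\cdots g_lB^+$ along a reduced word. Each $g_s$ can be taken of the form $x_{-i_s}(a)$ with $a\in R$, or of the form $x_{i_s}(a)n_{i_s}$ with $a\in\mathfrak m$. Let $g_1,\dots,g_r$ be the longest initial string of the second form. Then $g_1\cdots g_r=yn$, where $n=n_{i_1}\cdots n_{i_r}$, and $y\in E(R)\cap nB^-n^{-1}$ is congruent to $1$ modulo $\mathfrak m$. Since $\theta_\rho(u)=1$, we have $r<l$. Therefore
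\[
 uB^+=y\,x_{-\beta}(a)\,h\,B^+,\qquad h=ng_{r+2}\cdots g_l,
\]
with a positive real root $\beta$ and $a\in R$.

Reduction modulo $\mathfrak m$ shows that $\theta_\rho(h)$ is a unit. So the reduction of $h$ lies in the big Birkhoff cell. Each factor $g_s$ changes the length of the Birkhoff cell by at most one. Hence $r\le l-r-1$.

By Lemma \ref{unipotent}, $hB^+=u_1B^+$ with $u_1\in U^-(R)$, and $|u_1|<l$. So $u_2=x_{-\beta}(a)u_1$ lies in $E(R)$. Now $u=yu_2u_3t$ with $u_3\in U^+(R)$ and $t\in T(R)$. We have $u_3\in B^-y^{-1}B^-$, hence $|u_3|\le2r<l$. Thus $u_3\in E(R)$, and $u\in E(R)$. \End

\section{The rings for which the decomposition holds}

\begin{Theorem}\label{converse}
For a Noetherian ring $R$ the following statements are equivalent:

i) $M(R)=G(R)\TD(R)G(R)$ for every generalized Cartan matrix.

ii) This equation holds for $A=\left(\begin{smallmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{smallmatrix}\right)$.

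iii) $R$ is a finite product of principal ideal domains.

\noindent For an arbitrary ring, ii) implies that $R$ is reduced and that its finitely generated ideals are principal.
\end{Theorem}
\Proof The three functors commute with finite products, so Theorem \ref{main} shows that iii) implies i). A reduced principal ideal ring is a finite product of principal ideal domains. It remains to prove the last assertion.

Take $J=\{1,2\}$ and $c=h_1+h_2$. Then $J^\perp=\emptyset$. By (\ref{face}), the elements of $X\cap P$ which vanish on $c$ are the $r\La_3$, $r\geq0$. Among them only $\La_3$ is a weight of $V(\La_3)$. For $V\in\Oa(\Z)$ let $\pi_r$ be the projection onto $V_{r\La_3}$. On a tensor product we have $\pi_r=\sum_s\pi_s\otimes\pi_{r-s}$. Write $v=v_{\La_3}$.

{\it Finitely generated ideals are principal.} Since $\al_3(c)<0$, the space $V_{r\La_3}$ is killed by $e_3$, hence by $f_3^{(s)}$ for $s>r$. For indeterminates $a,b$ consider
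\[
 m=x_{-3}(b/a)\sum_ra^r\pi_r=\sum_{0\le s\le r}a^{r-s}b^sf_3^{(s)}\pi_r .
\]
By Corollary \ref{functor} it lies in $M(\Z[a,b])$. Specialize $a,b$ to arbitrary elements of $R$. On $V(\La_3)_R$ the image of $m$ is the cyclic module $R(av+bf_3v)$, and $\mathfrak d_3(m)=(a,b)$.

Suppose that $m=gth$ with $g,h\in G(R)$ and $t\in\TD(R)$. Then the image of $t$ on $V(\La_3)_R$ is cyclic as well. It is a direct sum of ideals $t(\nu)R$, so it maps onto their sum $\mathfrak d_3(t)=(a,b)$. Hence $(a,b)$ is principal.

{\it $R$ is reduced.} Suppose that $\epsilon\neq0$ and $\epsilon^2=0$. The element $\La_3-\al_1-\al_2-\al_3$ is a weight of $V(\La_3)$ and is not extremal, being the middle of an $\al_1$-string of three weights. Let $z=uv$, with $u\in\U^-$, be a member of a basis of its weight space.

No $\al_i$ lies in $X$, so $V_0$ is a trivial submodule of every $V\in\Oa(\Z)$. On a tensor product we therefore have $u\pi_1=u\pi_1\otimes\pi_0+\pi_0\otimes u\pi_1$. This shows that
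\[
 m=\pi_0+\epsilon\,u\pi_1\in M(R).
\]
Suppose that $m=gth$. On $V(\La_3)_R$ we get $t=\epsilon\chi$, where $\chi(x)=\langle\omega(h)v,x\rangle\,g^{-1}z$.

Let $k$ be the residue field of a maximal ideal containing the annihilator of $\epsilon$. Over $k$ the map $\chi$ preserves the weight spaces. By (\ref{extremal}) it is nonzero on some extremal weight vector. So $g^{-1}z$ is an extremal weight vector over $k$, and $z\in k^\times E(k)v$. This contradicts (\ref{extremal}). \End

Together with Lemma \ref{generation} this gives:

\begin{Cor}
A Noetherian local ring $R$ is a field or a discrete valuation ring if and only if, for every $A$, each element of $M(R)$ has the form $gth$, where $t\in\TD(R)$ and $g,h$ are products of root elements.
\end{Cor}

Matrices over any valuation ring have a Smith normal form. The last proposition shows that Theorem \ref{main} does not extend this far.

\begin{Prop}\label{ranktwo}
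Let $A=\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$, and let $R$ be a valuation ring of rank at least two. Then $M(R)\neq G(R)\TD(R)G(R)$.
\end{Prop}
\Proof Choose a nonunit $a\ne0$ and an element $b\neq0$ of $\bigcap_ra^rR$. Let $c=h_1+h_2$, and let $b^c\in T(K)$ be given by $\nu\mapsto b^{\nu(c)}$. Put
\[
 m=b^c\,x_1(a^{-1})\,x_{-2}(a^{-1}).
\]
Every module of $\Oa(\Z)$ is the sum of the eigenspaces of $c$, and the eigenvalues are nonnegative. On the zero eigenspace $m$ acts trivially, by (\ref{face}). On the others its entries lie in $bR[a^{-1}]\subseteq R$. So $m\in M(R)$.

Consider the admissible loop module $\Omega=\Z[z,z^{-1}]^2$, where $e_1,f_1,e_2,f_2$ act by $E_{12}$, $E_{21}$, $zE_{21}$, $z^{-1}E_{12}$. For $g\in E(K)$ let $\mathfrak c(g)$ be the fractional ideal of $R[z,z^{-1}]$ generated by the coordinates of the vectors in $g\Omega_R$. The element $m$ acts by $1+a^{-1}(1+z^{-1})E_{12}$. So $\mathfrak c(m)=a^{-1}(a,1+z)$. This ideal is not principal, since $(a,1+z)$ is proper and every common divisor of $a$ and $1+z$ is a unit.

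Suppose that $m=gth$. Then $t\in T(K)$. Each of $g,t,h$ acts semilinearly on $\Omega_K$, rescaling $z$ by the scalar with which it acts on $V(\al_1+\al_2)$. These scalars are units of $R$, because $\al_1+\al_2\in P_0$. So $\mathfrak c(t)$ is generated by two elements of $K$, hence by one. Since $g$ and $h$ are bijective on $\Omega_R$, we get $\mathfrak c(m)=\mathfrak c(t)$. This is a contradiction. \End

\end{document}
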